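\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the generic obstruction to the existence of spaces $L_{\lambda p,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. Spaces $L_{m+1,n}$ are $\F_p$-vector spaces of logarithmic differential forms that occur when actions of $(\Z/p\Z)^n$ are lifted to characteristic zero. Matignon, Pagot and Turchetti proved that no space $L_{\lambda p,2}$ exists if $p>3\lambda$. We give a short proof that starts from the definition and comes down to counting the zeroes and poles of one rational function. Independently, we give a short proof of their characterization of these spaces in any dimension.
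\end{abstract}

\maketitle

\section{Introduction}

A wildly ramified Galois cover of curves in characteristic $p$ need not come from characteristic zero. When it does, the semi-stable reduction of a lift carries differential forms with prescribed zeroes and poles. One can therefore rule out certain lifts by showing that such forms do not exist. This paper is concerned with the following instance, introduced by Pagot \cite{Pagot02}.

\begin{definition*}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $m,n\geq 1$. A \emph{space $L_{m+1,n}$} is an $\F_p$-vector space $\Omega$ of dimension $n$ of differential forms on $\PP^1_k$ whose nonzero elements
\begin{itemize}
\item are logarithmic, that is, of the form $dh/h$ with $h\in k(X)^\times$;
\item have $(m-1)[\infty]$ as their divisor of zeroes.
\end{itemize}
\end{definition*}

These spaces come from the local lifting problem, surveyed in \cite{Obus12}. They correspond to lifts of $(\Z/p\Z)^n$-extensions of a power series ring over $k$ with one ramification jump and equidistant branch points (see \cite{GreenMatignon99}, \cite{Matignon99}, \cite{Pagot02} and \cite[\S 1]{MPT}). Pagot showed that $p^{n-1}$ must divide $m+1$, so the existence problem reads as follows.

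\begin{question}
Given $n$ and $\lambda$, in which characteristics $p$ can one find a space $L_{\lambda p^{n-1},n}$?
\end{question}

For $n=2$ and $\lambda\leq 3$ the answer is given in \cite[Th\'eor\`emes 8 and 9]{Pagot02}. For $n=2$ and arbitrary $\lambda$, the following theorem of Matignon, Pagot and Turchetti \cite[\S 3.2]{MPT} leaves only finitely many primes to examine. Our purpose is to simplify its proof.

\begin{theorem*}[cf. Theorem \ref{thm:main}]
If a space $L_{\lambda p,2}$ exists, then $p\leq 3\lambda$.
\end{theorem*}

The only earlier proof known to us is that of \cite{MPT}. It starts from Pagot's description of the space by two polynomials subject to a differential equation, which rests on a count of common poles and on the Cartier operator. One coefficient of that equation shows that the two polynomials have the same sum of roots. This is fed into a Sylvester matrix to bound the degree of the discriminant of their pencil. Certain products of residues are then expressed through this discriminant and a resultant, which forces the discriminant to have a root of high order. A last lemma factors the discriminant of a general pencil in order to exclude such a root. The case $\lambda=1$ is quoted from \cite{Pagot02}.

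We work instead with the quotient $t=\omega_2/\omega_1$ of two basis elements, viewed as a map $\PP^1_k\to\PP^1_k$. The inverses of the residues of $\omega_1$ are values of the function $cB^pt'$, where $c$ is a constant and $B$ is the denominator of $t$. Their products over the fibres of $t$ are thus values of a norm, and the orders of a norm can be read off without computing it. This yields a rational function that maps $\F_p$ to $\F_p$ and has exactly one finite pole, the point $t(\infty)^p\notin\F_p$. Such a function cannot have small degree, and the theorem follows. The argument treats all $\lambda\geq 1$ at once. It needs no count of common poles, no Cartier operator or differential equation, no relation between the sums of roots, and neither of the two results on discriminants.

Two ideas are taken from \cite[\S 3.2]{MPT}. One is to multiply the residues within each group of $\lambda$ poles. The other is to compare the result, as a function on $\F_p$, with its Frobenius twist, and to look at what happens at $t(\infty)^p$. Proposition \ref{prop:quotient} is a part of \cite[Proposition 7]{Pagot02}, for which we give a direct proof.

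We also revisit the characterization of spaces $L_{\lambda p^{n-1},n}$ by Moore determinants and Dickson invariants (Theorem \ref{thm:anyn}). In \cite[\S 4]{MPT} it is proved by induction on $n$, using determinantal identities from \cite{FresnelMatignon}. We obtain it by solving one system of equations in two ways.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the norm along a rational function. Section \ref{sec:main} contains the proof of the main theorem. Section \ref{sec:anyn}, which is independent of the previous two, deals with the characterization in any dimension.

\subsection*{Notation and conventions}
Derivatives are taken with respect to the coordinate $X$ of $\PP^1_k$, and $\lambda$ is a positive integer. A form $dh/h$ has at most simple poles, and its residue at $x$ is the class of $\ord_x h$ in $\F_p$. Hence a nonzero element of a space $L_{m+1,n}$ is of the form $dX/F$, where $F$ is a polynomial of degree $m+1$ with simple roots. Its residue at a root $x$ is $1/F'(x)$, so that
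\begin{equation}\label{eq:residue}
F'(x)\in\F_p^\times\quad\text{for every root $x$ of $F$.}
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Let $A,B\in k[X]$ be coprime polynomials of degree $\lambda$, with $B$ monic. Then $t=A/B$ is a map $\PP^1_k\to\PP^1_k$ of degree $\lambda$, and $a:=t(\infty)$ is the leading coefficient of $A$. We write $T$ for the coordinate on the target. The following properties of the norm along $t$ are standard. We prove them for completeness.

\begin{lemma}\label{lem:norm}
There is a group homomorphism $k(X)^\times\to k(T)^\times$, $g\mapsto N_g$, such that for every $s\in\PP^1(k)$:
\begin{enumerate}
\item $\ord_s N_g=\sum_{x\in t^{-1}(s)}\ord_x g$, each point being counted once;
\item if $s\neq a$ and $g$ has no zero or pole in $t^{-1}(s)$, then $N_g(s)=\prod_{x\in t^{-1}(s)}g(x)$, each point being counted with its multiplicity in the fibre.
\end{enumerate}
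\end{lemma}

\begin{proof}
By unique factorization, it suffices to define $N_g$ and check both properties when $g$ is constant or $g=w-X$ with $w\in k$. For a constant take $N_g=g^\lambda$. For $g=w-X$ take
\[
N_g=\frac{A(w)-TB(w)}{a-T}.
\]
Its divisor is $[t(w)]-[t(\infty)]$, which gives (i). The monic polynomial whose roots form the fibre above $s\neq a$ is $(A-sB)/(a-s)$, to be read as $B$ if $s=\infty$. Evaluating it at $w$ gives (ii).
\end{proof}

\section{A bound on the characteristic for spaces $L_{\lambda p,2}$}\label{sec:main}

\subsection{The quotient of two basis elements}

\begin{proposition}\label{prop:quotient}
Let $\omega_1=dX/F$ and $\omega_2=dX/G$ form a basis of a space $L_{\lambda p,2}$. Write $t:=\omega_2/\omega_1=F/G=A/B$, with $A,B\in k[X]$ coprime and $B$ monic. Then $A$ and $B$ have degree $\lambda$, the value $a=t(\infty)$ lies in $k-\F_p$, and for some $c\in k^\times$ we have
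\[
F=cB^p(t-t^p),\qquad\text{hence}\qquad F'=cB^pt'.
\]
\end{proposition}

\begin{proof}
For $j\in\F_p$, consider the nonzero element
\[
\omega_2-j\omega_1=(t-j)\,\omega_1=\frac{A-jB}{BF}\,dX
\]
of the space. It has the same order at $\infty$ as $\omega_1$, so $\deg(A-jB)=\deg B$ and $a\in k-\{j\}$. It has no zero in $k$, so $A-jB$, which is coprime to $B$, divides $F$. The polynomials $A-jB$ are pairwise coprime, hence their product $B^p(t^p-t)$ divides $F$.

Conversely, at a root $x$ of $F$ we have $t(x)=\res_x\omega_2/\res_x\omega_1\in\F_p$, so $x$ is a root of this product. As the roots of $F$ are simple, $F$ and the product agree up to a constant factor. Comparing degrees gives $\deg B=\lambda$.
\end{proof}

\subsection{The generic obstruction}

\begin{theorem}[Matignon--Pagot--Turchetti]\label{thm:main}
If a space $L_{\lambda p,2}$ exists, then $p\leq 3\lambda$.
\end{theorem}

\begin{proof}
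We may assume that $p>\lambda$. Keep the notation of Proposition \ref{prop:quotient} and set $b=a^p$. Since $a\notin\F_p$, we have $b\neq a$ and $b^p\neq b$.

We first apply Lemma \ref{lem:norm}(i) to the factors of $F'=cB^pt'$. The polynomial $B$ divides $G$, so it has $\lambda$ simple roots, and these form the fibre $t^{-1}(\infty)$. Its only pole has order $\lambda$ and lies above $a$. Thus $N_B$ is a constant multiple of $(T-a)^{-\lambda}$. The function $t'=(A'B-AB')/B^2$ has a double pole at each root of $B$ and no other pole on $\PP^1_k$. Thus $N_{t'}$ is a polynomial of degree $2\lambda$. We obtain
\begin{equation}\label{eq:norm}
N_{F'}=\frac{R(T)}{(T-a)^{\lambda p}},
\end{equation}
where $R$ is a nonzero constant multiple of $N_{t'}$.

As $b\neq a$, the fibre $t^{-1}(b)$ consists of $r$ points of $k$, with $1\leq r\leq\lambda$. Their multiplicities $e_1,\dots,e_r$ add up to $\lambda<p$, so $t'$ has order exactly $e_i-1$ at the $i$-th point. Hence $\ord_bR=\lambda-r$, and the function
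\[
\rho(T):=\frac{R(T)}{(T-b)^\lambda}
\]
has exactly two poles: one of order $r$ at $b$, and one of order $\lambda$ at $\infty$.

For $j\in\F_p$ we have $(j-a)^p=j-b$, and $t^{-1}(j)$ consists of roots of $F$. By \eqref{eq:norm}, Lemma \ref{lem:norm}(ii) and \eqref{eq:residue},
\[
\rho(j)=N_{F'}(j)=\prod_{x\in t^{-1}(j)}F'(x)\in\F_p.
\]

Let $\rho^\sigma$ be obtained from $\rho$ by raising all coefficients to the $p$-th power. Its poles are $b^p$ and $\infty$, of orders $r$ and $\lambda$, and $\rho^\sigma(j)=\rho(j)^p=\rho(j)$ for $j\in\F_p$. The function $\rho-\rho^\sigma$ is nonzero, because it has a pole at $b$. It has at least $p$ zeroes, and at most $\lambda+2r$ poles counted with multiplicity. Therefore
\[
p\leq\lambda+2r\leq 3\lambda.\qedhere
\]
\end{proof}

\begin{remark}
Still assuming $p>\lambda$, one gains a unit by using the fibre above $\infty$ as well. From $G=cB^p(1-t^{p-1})$ we get $G'=t^{p-2}F'$, so that $N_{G'}=T^{\lambda(p-2)}R(T)/(T-a)^{\lambda p}$. The leading coefficient of $R$ is then $N_{G'}(\infty)=\prod_{B(x)=0}G'(x)$, which lies in $\F_p$. The leading terms of $\rho$ and $\rho^\sigma$ at $\infty$ cancel, and
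\[
p+1\leq\lambda+2r.
\]
In particular there is no space $L_{p,2}$ for $p\geq 3$, as shown in \cite{Pagot02}. For every $p$, equality holds for the standard spaces of \cite[\S 5.1]{MPT}: there $t=(aX^{p-1}-a^p)/(X^{p-1}-1)$, so that $\lambda=p-1$ and $r=1$. We do not obtain a better constant than $3$ in Theorem \ref{thm:main}.
\end{remark}

\section{The characterization of spaces $L_{\lambda p^{n-1},n}$}\label{sec:anyn}

\subsection{Known results on Moore determinants and the Cartier operator}

The \emph{Moore determinant} of a tuple $\ul u=(u_1,\dots,u_d)$ in a field of characteristic $p$ is $\Delta_d(\ul u)=\det(u_i^{p^l})_{0\leq l<d,\,1\leq i\leq d}$. Moore's formula \cite[Chapter 1]{Goss96} states that
\begin{equation}\label{eq:Moore}
\Delta_d(\ul u)=\prod_{i=1}^d\ \prod_{v\in\langle u_1,\dots,u_{i-1}\rangle_{\F_p}}(u_i+v).
\end{equation}
So $\Delta_d(\ul u)\neq 0$ exactly when the $u_i$ are $\F_p$-independent, and it is then a product of nonzero vectors, one from each line of their span. In that case the \emph{Dickson invariants} $c_{d,l}(\ul u)$ are defined by
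\begin{equation}\label{eq:Dickson}
\frac{\Delta_{d+1}(\ul u,T)}{\Delta_d(\ul u)}=T^{p^d}+\sum_{l=0}^{d-1}(-1)^{d-l}c_{d,l}(\ul u)\,T^{p^l}.
\end{equation}
Every $u_i$ is a root of this polynomial.

The \emph{Cartier operator} is given by $\calC(f\,dX)=(-f^{(p-1)})^{1/p}\,dX$, where $f^{(p-1)}$ is the derivative of order $p-1$. It is additive, and satisfies $\calC(g^p\omega)=g\,\calC(\omega)$ and $\calC(dX)=0$. A form $\omega$ is logarithmic if and only if $\calC(\omega)=\omega$ (see \cite[\S\S 10--11]{Serre58}).

\subsection{One system solved in two ways}

The following theorem is proved in \cite[\S 4]{MPT}. The duality between two Moore matrices that we use goes back to Ore (see \cite{Elkies99} and \cite{FresnelMatignon}). The computation of the order of a Moore determinant at a pole is that of \cite[p.~68]{Pagot02} and \cite[Proposition 4.1]{FresnelMatignon}.

\begin{theorem}[Matignon--Pagot--Turchetti]\label{thm:anyn}
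Let $n\geq 2$, and let $\omega_i=f_i\,dX$, for $1\leq i\leq n$, be a basis of an $\F_p$-vector space $\Omega$ of differential forms on $\PP^1_k$. For $\Omega$ to be a space $L_{\lambda p^{n-1},n}$, it is necessary and sufficient that there be $Q_1,\dots,Q_n\in k[X]$ such that:
\begin{enumerate}
\item the $Q_i$ have degree $\lambda$ and $\F_p$-independent leading coefficients;
\item $f_i=(-1)^{i-1}\Delta_{n-1}(Q_1,\dots,\widehat{Q_i},\dots,Q_n)/\Delta_n(\ul Q)$ for all $i$, the hat marking an omitted entry;
\item $c_{n,n-1}(\ul Q)^{(p-1)}=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\epsilon=(-1)^{n-1}$. Condition (i) says that every nontrivial $\F_p$-linear combination of the $Q_i$ has degree $\lambda$. When it holds, Cramer's rule shows that (ii) is equivalent to
\begin{equation}\label{eq:system}
\sum_i Q_i^{p^l}f_i=0\quad(0\leq l\leq n-2),\qquad\sum_i Q_i^{p^{n-1}}f_i=\epsilon.
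\end{equation}
This system is preserved if we multiply $\ul f$ by a matrix in $\GL_n(\F_p)$ and $\ul Q$ by its inverse transpose. In this way any nonzero element of $\Omega$ can be made to play the role of $\omega_n$. Alternatively, any nontrivial combination of the $Q_i$ can be made to play the role of $Q_n$.

\smallskip
\emph{The meaning of (iii).} Assume (i) and (ii), and write $\gamma=c_{n,n-1}(\ul Q)$ and $\calC(\gamma\,dX)=h\,dX$. By \eqref{eq:Dickson} and \eqref{eq:system} we have $\sum_iQ_i^{p^n}f_i=\epsilon\gamma$. Multiply by $dX$ this equation and those of \eqref{eq:system} with exponents $p,\dots,p^{n-1}$, and apply $\calC$. We get
\[
\sum_i Q_i^{p^l}\calC(\omega_i)=0\quad(0\leq l\leq n-2),\qquad\sum_i Q_i^{p^{n-1}}\calC(\omega_i)=\epsilon h\,dX.
\]
Since $\Delta_n(\ul Q)\neq 0$, comparison with \eqref{eq:system} gives $\calC(\omega_i)=h\omega_i$ for all $i$. So $\Omega$ consists of logarithmic forms if and only if $h=1$, which is (iii).

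\smallskip
\emph{Sufficiency.} By (ii) and \eqref{eq:Moore}, we have $1/f_n=\epsilon\prod_v(Q_n+v)$, where $v$ runs over $\langle Q_1,\dots,Q_{n-1}\rangle_{\F_p}$. This is a polynomial of degree $\lambda p^{n-1}$, so $\omega_n$ has the required divisor of zeroes. By change of basis, so does every nonzero element of $\Omega$. These forms are logarithmic by (iii).

\smallskip
\emph{Necessity.} Let $\Omega$ be a space $L_{\lambda p^{n-1},n}$. Applying a suitable power of Frobenius to each equation turns \eqref{eq:system} into the equivalent system
\[
\sum_i f_i\,Q_i^{p^{n-1}}=\epsilon,\qquad\sum_i f_i^{p^l}Q_i^{p^{n-1}}=0\quad(1\leq l\leq n-1).
\]
This is linear in the $Q_i^{p^{n-1}}$, with determinant $\Delta_n(\ul f)\neq 0$. It therefore has a unique solution $\ul Q$ in an algebraic closure of $k(X)$, and
\begin{equation}\label{eq:Qn}
Q_n^{p^{n-1}}=\frac{\Delta_{n-1}(f_1,\dots,f_{n-1})^p}{\Delta_n(f_1,\dots,f_n)}.
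\end{equation}
Let $x\in k$ and $1\leq d\leq n$. If $x$ is a pole of one of $\omega_1,\dots,\omega_d$, then $\res_x$ is a nonzero $\F_p$-valued linear form on their span, and exactly $p^{d-1}$ lines lie outside its kernel. As the nonzero forms have simple poles and no zero in $k$, \eqref{eq:Moore} gives $\ord_x\Delta_d(f_1,\dots,f_d)=-p^{d-1}$. If $x$ is not such a pole, this order is $0$.

The right hand side of \eqref{eq:Qn} thus has order $0$ or $p^{n-1}$ at every $x\in k$, so $Q_n\in k[X]$. When it is expanded by \eqref{eq:Moore}, its denominator has one more factor than its numerator, and each factor has degree $-\lambda p^{n-1}$. Hence $\deg Q_n=\lambda$. By change of basis, every nontrivial combination of the $Q_i$ is a polynomial of degree $\lambda$. This proves (i). Then (ii) follows from \eqref{eq:system}, and (iii) holds because the $\omega_i$ are logarithmic.
\end{proof}

\end{document}
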